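\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage[colorlinks=true,citecolor=red]{hyperref}

\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\e}{\epsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]

\begin{document}

\title[Conservative solutions to the Hunter-Saxton equation]{A short proof of uniqueness and regularity structure for conservative solutions to the Hunter-Saxton equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Gao, Liu and Wong on the existence, uniqueness and regularity structure of conservative solutions to the Hunter-Saxton equation on the line. The main simplification concerns uniqueness. If $u$ is any conservative solution and $F$ is its cumulative energy, then $x-tu+(1+t^2/4)F$ is strictly increasing in $x$ and is transported by $u$. After mollification its level curves are $C^1$, and the Cauchy-Schwarz inequality shows that they converge to parabolas given explicitly by the initial datum. No fixed point, compactness or Gronwall argument is needed. The regularity structure is read off from a closed formula for the singular part of the energy measure.
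\end{abstract}

\keywords{Conservative solution, uniqueness, energy measure, formation of singularities, characteristics}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the Hunter-Saxton equation
\begin{equation}\label{eq:HS}
u_t+uu_x=\frac12\int_{-\infty}^x u_x^2(x',t)\di x',\qquad x,t\in\R,
\end{equation}
which was derived in \cite{HS} as a model for waves in nematic liquid crystals. Smooth solutions obey the conservation law $(u_x^2)_t+(uu_x^2)_x=0$. However, $u_x$ can blow up in finite time, and a positive amount of energy can then gather on a Lebesgue null set. To keep track of this energy one adds a measure $\mu(t)$ to the unknowns, and replaces \eqref{eq:HS} by the generalized framework
\begin{align}
&u_t+uu_x=\tfrac12F,\qquad F(x,t):=\mu(t)((-\infty,x)),\label{eq:g1}\\
&\mu_t+(u\mu)_x=0,\label{eq:g2}\\
&\di\mu_{ac}(t)=u_x^2(\cdot,t)\di x.\label{eq:g3}
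\end{align}
Here $\mu=\mu_{ac}+\mu_s$ is the decomposition with respect to the Lebesgue measure $\Leb$, and $\mu_s=\mu_{pp}+\mu_{sc}$ splits further into a pure point and a singular continuous part. We write $Y\#m$ for the push-forward of a measure $m$ by a map $Y$. The space $\mathcal M_+(\R)$ of finite nonnegative Radon measures carries the weak topology of duality with $C_b(\R)$. The next two definitions are those of \cite{GLW}.

\begin{definition}
A pair $(u,\mu)$ belongs to $\mathcal D$ if $u\in C_b(\R)$, $u_x\in L^2(\R)$, $\mu\in\mathcal M_+(\R)$ and $\di\mu_{ac}=u_x^2\di x$.
\end{definition}

\begin{definition}[Conservative solutions]\label{def:weak}
We call $(u,\mu)$ a global conservative solution with initial datum $(\bar u,\bar\mu)\in\mathcal D$ when:
\begin{enumerate}
\item[(i)] $u\in C(\R;C_b(\R))\cap C^{1/2}_{loc}(\R^2)$, $u_t\in L^2_{loc}(\R^2)$ and $\mu\in C(\R;\mathcal M_+(\R))$;
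\item[(ii)] $(u(\cdot,0),\mu(0))=(\bar u,\bar\mu)$, and $\mu(t)$ is absolutely continuous for a.e.\ $t$;
\item[(iii)] for all $\phi\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:weak1}
\int_\R\int_\R\Big[u\phi_t-\phi\Big(uu_x-\frac12F\Big)\Big]\di x\di t=0;
\end{equation}
\item[(iv)] for all $\phi\in C_c^\infty(\R^2)$,
\begin{equation}\label{eq:weak2}
\int_\R\int_\R(\phi_t+u\phi_x)\di\mu(t)\di t=0;
\end{equation}
\item[(v)] $(u(\cdot,t),\mu(t))\in\mathcal D$ for every $t$.
\end{enumerate}
\end{definition}

Throughout, $M:=\bar\mu(\R)$, and $\bar u_x$ stands for the classical derivative of $\bar u$ where it exists and for $0$ elsewhere. We prove the following result, which is \cite[Theorem 1.1]{GLW} with part (ii) in a more precise form.

\begin{theorem}\label{thm:main}
For every $(\bar u,\bar\mu)\in\mathcal D$, the system \eqref{eq:g1}--\eqref{eq:g3} has exactly one global conservative solution $(u,\mu)$ with this initial datum. It has the following properties.
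\begin{enumerate}
\item[(i)] (Energy conservation) $\mu\in C(\R;\mathcal M_+(\R))$, and $\mu(t)(\R)=M$ for all $t$.

\item[(ii)] (Formation and location of singularities) For $t\ne0$ set
\[
A_t=\Big\{x:\ \bar u_x(x)=-\frac2t\Big\},\qquad X(x,t)=x+\bar u(x)t+\frac{t^2}4\bar\mu((-\infty,x)),
\]
and let $P_t$ be the union of all open intervals $I\subset A_t$ with $\bar\mu_s(I)=0$. Then
\begin{equation}\label{eq:ppsc}
\mu_{pp}(t)=\frac4{t^2}\,X(\cdot,t)\#\big(\Leb|_{P_t}\big),\qquad
\mu_{sc}(t)=\frac4{t^2}\,X(\cdot,t)\#\big(\Leb|_{A_t\setminus P_t}\big).
\end{equation}
Thus all the singular energy at time $t$ comes from $\bar\mu_{ac}$, and $\mu_s(t)\neq0$ if and only if $\Leb(A_t)>0$. The measure $\mu_s(t)$ is concentrated on $X(A_t,t)$, so its support lies in the closure of this set.

\item[(iii)] (Countably many singular times) The sets $\{t:\mu_{pp}(t)\ne0\}$ and $\{t:\mu_{sc}(t)\ne0\}$ are at most countable.

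\item[(iv)] (Regularity) For every $t$, the function $u(\cdot,t)$ is globally absolutely continuous and $\di\mu_{ac}(t)=u_x^2(\cdot,t)\di x$. Moreover,
\[
u\in C(\R;C_b(\R))\cap C^{1/2}_{loc}(\R^2),\qquad u_x\in L^\infty(\R;L^2(\R)),\qquad u_t\in L^2_{loc}(\R^2).
\]

\item[(v)] (Asymptotic behaviour) If the limit $\bar u(-\infty)$ exists, then $u(-\infty,t)=\bar u(-\infty)$. If the limit $\bar u(+\infty)$ exists, then $u(+\infty,t)=\bar u(+\infty)+\frac12Mt$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rmk:wording}
Two phrases in \cite[Theorem 1.1(ii)]{GLW} have to be interpreted, and (ii) above does so. First, the inclusion $\operatorname{supp}\mu_s(t)\subset X(A_t,t)$ stated there must be read as ``$\mu_s(t)$ is concentrated on $X(A_t,t)$''. Second, the intervals of $A_t$ that generate atoms are those which carry no initial singular energy. This proviso is empty when $\bar\mu_s=0$, and it is automatic in the Lagrangian formulation \cite[Theorem 2.1]{GLW}. Example \ref{ex} shows that both phrases are false if taken literally.
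\end{remark}

Let us describe the proof. Along a characteristic $y(t)$ of a smooth solution, the quantities $U=u(y,t)$ and $H=F(y,t)$ satisfy
\begin{equation}\label{eq:ode}
\dot y=U,\qquad \dot U=\tfrac12H,\qquad \dot H=0.
\end{equation}
So the characteristics are parabolas, which one labels by $\alpha=y(0)+H$, and they give an explicit solution for every datum in $\mathcal D$. The difficult point is to show that an \emph{arbitrary} conservative solution follows these parabolas. Its velocity is only H\"older continuous, so characteristics may branch. In addition, \eqref{eq:g1} holds only almost everywhere, so it cannot simply be restricted to a curve.

We start from the observation that the label can be computed from the state at time $t$. Indeed, \eqref{eq:ode} gives $\alpha=y-tU+(1+t^2/4)H$. This suggests attaching to any conservative solution the function
\begin{equation}\label{eq:Lambda}
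\Lambda(x,t)=x-tu(x,t)+\Big(1+\frac{t^2}4\Big)F(x,t).
\end{equation}
It is strictly increasing in $x$, because
\[
\Lambda_x\ \ge\ \Big(1-\frac t2u_x\Big)^2+u_x^2\ >\ 0,
\]
and it solves $\Lambda_t+u\Lambda_x=0$. Hence the correct characteristics need not be constructed: they are the level curves of $\Lambda$. After mollification in $x$ the level curves are $C^1$, and they satisfy the first two equations in \eqref{eq:ode} up to errors controlled by the energy of a short interval. The third equation follows by differentiating the relation $\Lambda=\alpha$. This is the whole uniqueness proof.

Conservative solutions on the half-line were studied by Hunter and Zheng \cite{HZ}, Zhang and Zheng \cite{ZZ}, and Bressan, Zhang and Zheng \cite{BZZ}. The last of these papers works with pairs $(u,\mu)$ and proves uniqueness in that setting. On the whole line, solutions were constructed by Bressan, Holden and Raynaud \cite{BHR}, and uniqueness was proved by Gao, Liu and Wong \cite{GLW} and by Grunert and Holden \cite{GH}. Both uniqueness proofs use the inverse of $x\mapsto x+F(x,t)$, as Bressan, Chen and Zhang \cite{BCZ} did for the Camassa-Holm equation. In \cite{GLW} one proves estimates for the propagation of energy, deduces that this inverse is Lipschitz in time, solves an integral equation by a fixed point argument, and then shows by contradiction that the result is a characteristic. In \cite{GH} one derives a quasilinear system with Lipschitz coefficients in the new variable and integrates it along its own characteristics. The recent work of Gao and Liu \cite{GL} on the two-component system uses the method of \cite{GLW} in the conservative case. The function $x+F$ is not transported by $u$. Replacing it by $\Lambda$, which is, removes all of these steps.

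We have not found this use of $\Lambda$ in the literature. The other ingredients have earlier sources. Averaging the equation across a thin strip around a curve is a device of Dafermos \cite{Daf}. The quotient in \eqref{eq:speed} is the usual regularized velocity for a continuity equation \cite[Section 8.1]{AGS}. The explicit solution of Section \ref{sec:structure} is that of \cite{BHR,GLW}, the perfect square in \eqref{eq:squares} and the proof of H\"older continuity appear in \cite{BZZ,GLW}, and Lemma \ref{lem:push} is a variant of \cite[Lemma 1]{BZZ} and \cite[Lemma A.2]{GLW}. In that part the gain is one of economy: a single substitution yields the absolute continuity of $u$ together with \eqref{eq:g3}, and a single formula yields (ii) and (iii). No result of the papers just cited is used in the proofs.

The paper is arranged as follows. Section \ref{sec:structure} builds a pair $(u,\mu)$ from the parabolas and determines its structure. Section \ref{sec:eu} shows that this pair is a conservative solution and that there is no other. Appendix \ref{app} contains the one lemma from real analysis that we need, and the examples for Remark \ref{rmk:wording}.

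\section{Structure of the solution given by characteristics}\label{sec:structure}

\subsection{Explicit characteristics}

Fix $(\bar u,\bar\mu)\in\mathcal D$. As $x$ increases through $\R$, the intervals
$\big[x+\bar\mu((-\infty,x)),\,x+\bar\mu((-\infty,x])\big]$ form an ordered partition of $\R$. Let $\bar x(\alpha)$ be the point whose interval contains $\alpha$, and put $H(\alpha)=\alpha-\bar x(\alpha)$. Then $\bar x$ is nondecreasing and onto, and
\begin{equation}\label{eq:barx}
\bar\mu((-\infty,\bar x(\alpha)))\le H(\alpha)\le\bar\mu((-\infty,\bar x(\alpha)]).
\end{equation}
Following \eqref{eq:ode}, define
\begin{equation}\label{eq:yU}
y(\alpha,t)=\bar x(\alpha)+t\,\bar u(\bar x(\alpha))+\frac{t^2}4H(\alpha),\qquad
U(\alpha,t)=\bar u(\bar x(\alpha))+\frac t2H(\alpha).
\end{equation}
Let $B_t$ be the set of those $\alpha$ at which $y_\alpha(\alpha,t)$ exists and is positive. Note that $y(\cdot,0)=\bar x$. Finally, set
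\begin{equation}\label{eq:abc}
(a,b)=\begin{cases}\sqrt{\bar x'}\,\big(1,\ \bar u_x(\bar x)\big)&\text{on }B_0,\\ (0,1)&\text{on }\R\setminus B_0,\end{cases}
\qquad c(\alpha,t)=a(\alpha)+\frac t2b(\alpha).
\end{equation}

\begin{proposition}\label{pro:char}
The following statements hold.
\begin{enumerate}
\item[(i)] The functions $\bar x$ and $H$ are nondecreasing and Lipschitz, $H(-\infty)=0$, $H(+\infty)=M$, and $\bar x\#(H'\di\alpha)=\bar\mu$.
\item[(ii)] For each $t$, the functions $y(\cdot,t)$ and $U(\cdot,t)$ are Lipschitz, $y(\cdot,t)$ is nondecreasing and onto, and for a.e.\ $\alpha$,
\begin{equation}\label{eq:squares}
y_\alpha=c^2,\qquad U_\alpha=bc,\qquad H'=b^2.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\alpha<\beta$. Then $H(\alpha)\le H(\beta)$: this follows from \eqref{eq:barx} if $\bar x(\alpha)<\bar x(\beta)$, and from the definition of $H$ if $\bar x(\alpha)=\bar x(\beta)$. So $\bar x$ and $H$ are nondecreasing with sum $\alpha$, and both are $1$-Lipschitz. The limits of $H$ follow from \eqref{eq:barx}. Given $x$, let $\beta=x+\bar\mu((-\infty,x])$. Then $\{\bar x\le x\}=(-\infty,\beta]$, and the integral of $H'$ over this set is $H(\beta)=\bar\mu((-\infty,x])$. This identifies the push-forward.

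(ii) Apply Lemma \ref{lem:push} to $Y=\bar x$. Since $\di\bar\mu_{ac}=\bar u_x^2\di x$, its part (iii) gives $H'=\bar u_x^2(\bar x)\bar x'$ a.e.\ on $B_0$. Off $B_0$ we have $\bar x'=0$ and $H'=1$ a.e. By part (i) of the lemma, $\bar u\circ\bar x$ is a primitive of $\bar u_x(\bar x)\bar x'$. Altogether,
\[
\bar x'=a^2,\qquad(\bar u\circ\bar x)'=ab,\qquad H'=b^2\qquad\text{a.e.}
\]
In particular $a^2+b^2=1$ a.e., so $\bar u\circ\bar x$ is Lipschitz. Differentiating \eqref{eq:yU} gives \eqref{eq:squares}. The map $y(\cdot,t)$ is onto because $y(\alpha,t)-\alpha$ is bounded in $\alpha$.
\end{proof}

\subsection{Structure of the pair \texorpdfstring{$(u,\mu)$}{(u,mu)}}

\begin{theorem}\label{thm:structure}
The relations
\begin{equation}\label{eq:sol}
u(y(\alpha,t),t)=U(\alpha,t),\qquad\mu(t)=y(\cdot,t)\#(H'\di\alpha)
\end{equation}
define a pair $(u,\mu)$ which equals $(\bar u,\bar\mu)$ at $t=0$. It has properties (i)--(v) of Theorem \ref{thm:main}, apart from the assertion on $u_t$, which is proved in Theorem \ref{thm:existence}.
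\end{theorem}

\begin{proof}
(i) We have $\mu(0)=\bar\mu$ and $\mu(t)(\R)=\int H'\di\alpha=M$ by Proposition \ref{pro:char}. For $\phi\in C_b(\R)$, the integral $\int\phi\di\mu(t)=\int\phi(y(\alpha,t))H'(\alpha)\di\alpha$ is continuous in $t$ by dominated convergence.

(iv) Fix $t$ and apply Lemma \ref{lem:push} to $Y=y(\cdot,t)$. By \eqref{eq:squares}, $B_t=\{c\ne0\}$ up to a null set. Part (ii) of the lemma provides a Borel function $q$ with $q(y)y_\alpha=bc$ on $B_t$, so that $q(y)c=b$ a.e.\ on $B_t$. Therefore
\begin{equation}\label{eq:q}
q(y)\,y_\alpha=U_\alpha,\qquad q(y)^2\,y_\alpha=H'\,1_{B_t}\qquad\text{a.e.\ on }\R,
\end{equation}
since all four expressions vanish a.e.\ off $B_t$. By part (iii) of the lemma, the second identity says that $\di\mu_{ac}(t)=q^2\di x$. In particular $\|q\|_{L^2}^2\le M$. The first identity then gives
\[
U(\beta,t)-U(\alpha,t)=\int_{y(\alpha,t)}^{y(\beta,t)}q\di x .
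\]
Thus \eqref{eq:sol} defines $u(\cdot,t)$ unambiguously on $\R$, and $u_x(\cdot,t)=q$. Clearly $u(\cdot,0)=\bar u$.

By the Cauchy-Schwarz inequality, the variation of $u(\cdot,t)$ over a finite union of intervals of total length $\delta$ is at most $\sqrt{M\delta}$. So $u(\cdot,t)$ is globally absolutely continuous, and it is $\frac12$-H\"older uniformly in $t$. For $|t|,|s|\le T$ we have $|U|\le K:=\|\bar u\|_\infty+MT/2$. Writing $x=y(\alpha,t)$ and using $y_t=U$, we get
\begin{align*}
|u(x,t)-u(x,s)|&\le|U(\alpha,t)-U(\alpha,s)|+|u(y(\alpha,s),s)-u(y(\alpha,t),s)|\\
&\le\tfrac12M|t-s|+\sqrt{MK|t-s|}.
\end{align*}
Hence $u\in C(\R;C_b(\R))\cap C^{1/2}_{loc}(\R^2)$.

(ii) For any $t$ and any $\alpha\in B_t$, Lemma \ref{lem:push}(ii) shows that $\{y(\cdot,t)<y(\alpha,t)\}=(-\infty,\alpha)$. Consequently,
\begin{equation}\label{eq:FH}
F(y(\alpha,t),t)=H(\alpha)\qquad\text{for }\alpha\in B_t.
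\end{equation}
Taking $t=0$ in \eqref{eq:FH}, we see that $y(\alpha,t)=X(\bar x(\alpha),t)$ for $\alpha\in B_0$ and all $t$.

Now let $t\ne0$. By Lemma \ref{lem:push}(iii), $\mu_s(t)=y(\cdot,t)\#(b^21_{\{c=0\}}\di\alpha)$. Off $B_0$ we have $c=t/2\ne0$. On $B_0$, $c$ vanishes exactly when $\bar x\in A_t$, and then $b^2=4\bar x'/t^2$. So for $\phi\in C_b(\R)$,
\[
\int\phi\di\mu_s(t)=\frac4{t^2}\int\phi(X(\bar x,t))\,1_{A_t}(\bar x)\,\bar x'\di\alpha=\frac4{t^2}\int_{A_t}\phi(X(x,t))\di x,
\]
that is,
\begin{equation}\label{eq:mus}
\mu_s(t)=\frac4{t^2}\,X(\cdot,t)\#\big(\Leb|_{A_t}\big).
\end{equation}
It remains to find the atoms. For $x_1<x_2$,
\[
X(x_2,t)-X(x_1,t)=\int_{x_1}^{x_2}\Big(1+\frac t2\bar u_x\Big)^2\di x+\frac{t^2}4\bar\mu_s([x_1,x_2)).
\]
Thus $X(\cdot,t)$ is nondecreasing. It is constant on an open interval $I$ if and only if $\bar\mu_s(I)=0$ and $\bar u$ is affine on $I$ with slope $-2/t$, the latter meaning that $I\subset A_t$. Each of the countably many components of $P_t$ is therefore sent to a point, while each level set of $X(\cdot,t)$ has at most two points outside $P_t$. So the part of \eqref{eq:mus} coming from $P_t$ is purely atomic, and the rest has no atoms. This is \eqref{eq:ppsc}.

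(iii) By \eqref{eq:mus}, $\mu_s(t)(\R)=\int_{A_t}\bar u_x^2\di x$ for $t\neq0$. The sets $A_t$ are pairwise disjoint, so $\sum_{t\ne0}\mu_s(t)(\R)\le M$. Only countably many terms can be nonzero.

(v) Both $y(\alpha,t)-\alpha$ and $\bar x(\alpha)-\alpha$ are bounded in $\alpha$. It suffices to let $\alpha\to\pm\infty$ in the formula for $U$, using $H(-\infty)=0$ and $H(+\infty)=M$.
\end{proof}

\section{Existence and uniqueness}\label{sec:eu}

Theorem \ref{thm:main} follows from Theorem \ref{thm:structure} and the two theorems of this section.

\subsection{Existence}

\begin{theorem}[Existence]\label{thm:existence}
The pair \eqref{eq:sol} is a global conservative solution with initial datum $(\bar u,\bar\mu)$.
\end{theorem}

\begin{proof}
In view of Theorem \ref{thm:structure}, we only have to check \eqref{eq:weak1}, \eqref{eq:weak2} and $u_t\in L^2_{loc}$. Let $\phi\in C_c^\infty(\R^2)$. By Lemma \ref{lem:push}(i),
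\[
\int u\phi\di x=\int U\,\phi(y,t)\,c^2\di\alpha .
\]
The integrand on the right has bounded support in $(\alpha,t)$, and it is smooth in $t$ with bounded $t$-derivative. We have $y_t=U$, $U_t=H/2$, and $\partial_t(c^2)=bc=u_x(y,t)y_\alpha$ by \eqref{eq:q}. Using \eqref{eq:FH} and returning to the variable $x$, we obtain
\begin{align*}
\frac{\di}{\di t}\int u\phi\di x
&=\int\Big[\frac12F\phi+u(\phi_t+u\phi_x)+uu_x\phi\Big]\di x
=\int\Big[u\phi_t-\phi\Big(uu_x-\frac12F\Big)\Big]\di x,
\end{align*}
where the last step is an integration by parts. Similarly,
\[
\frac{\di}{\di t}\int\phi\di\mu(t)=\frac{\di}{\di t}\int\phi(y,t)H'\di\alpha=\int(\phi_t+u\phi_x)\di\mu(t).
\]
Integrating these identities in $t$ gives \eqref{eq:weak1} and \eqref{eq:weak2}. Finally, $u_t=\frac12F-uu_x\in L^2_{loc}(\R^2)$.
\end{proof}

\subsection{Uniqueness}

Let $(v,\nu)$ be any conservative solution with initial datum $(\bar u,\bar\mu)$, and put $G(x,t)=\nu(t)((-\infty,x))$. By Definition \ref{def:weak}(i), $\|v(\cdot,t)\|_\infty$ and $\nu(t)(\R)$ are locally bounded in $t$. Fix a smooth function $\rho$ supported in $[-1,1]$ with $0\le\rho\le1$ and $\int\rho=1$, and let $\rho_\e=\e^{-1}\rho(\cdot/\e)$. For a function or measure $g$, we denote by $g^\e=\rho_\e*g$ the convolution in $x$ alone.

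\begin{lemma}\label{lem:moll}
The functions $v^\e$ and $G^\e$ belong to $C^1(\R^2)$, and
\begin{equation}\label{eq:moll}
\partial_tv^\e=\tfrac12G^\e-(vv_x)^\e,\qquad\partial_tG^\e=-(v\nu)^\e,\qquad\partial_xG^\e=\nu^\e.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta(x)=\int_{-\infty}^x\rho_\e$. Then $G^\e=\Theta*\nu$, which gives the third identity. Fix $x$, and let $\eta,\chi\in C_c^\infty(\R)$ with $\chi=1$ near $0$. Use the test function $(x',t)\mapsto\eta(t)\rho_\e(x-x')$ in \eqref{eq:weak1}, and the test function $(x',t)\mapsto\eta(t)\Theta(x-x')\chi(x'/R)$ in \eqref{eq:weak2}. The term containing $\chi'$ is $O(1/R)$. Letting $R\to\infty$, we get the first two identities in the sense of distributions in $t$. Since $v\in C(\R;C_b(\R))$ and $\nu$ is weakly continuous, the functions $v^\e$, $\partial_xv^\e$, $G^\e$, $\nu^\e$, $(v\nu)^\e$ and $(vv_x)^\e=\frac12\rho_\e'*v^2$ are continuous in $(x,t)$. So the identities hold classically.
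\end{proof}

\begin{theorem}[Uniqueness]\label{thm:uniqueness}
The solution $(v,\nu)$ coincides with the pair $(u,\mu)$ in \eqref{eq:sol}.
\end{theorem}

\begin{proof}
Fix $\alpha\in\R$. We show in three steps that $v(y(\alpha,t),t)=U(\alpha,t)$ for all $t$.

\smallskip
\textbf{Step 1.} \emph{The level curve.} Define
\[
\Lambda_\e=x-tv^\e+\Big(1+\frac{t^2}4\Big)G^\e,\qquad
\di\sigma(t)=(1-tv_x)\di x+\Big(1+\frac{t^2}4\Big)\di\nu(t).
\]
By \eqref{eq:moll}, in which the two terms $\pm\frac t2G^\e$ cancel,
\[
\partial_x\Lambda_\e=\sigma^\e,\qquad\partial_t\Lambda_\e=-(v\sigma)^\e.
\]
Since $\di\nu(t)\ge v_x^2\di x$ for every $t$, we have $\di\sigma(t)\ge[(1-\frac t2v_x)^2+v_x^2]\di x$. Hence $\sigma(t)$ is a positive measure and $\sigma^\e>0$ everywhere. Also, $\Lambda_\e-x$ is bounded in $x$. So the equation $\Lambda_\e(z,t)=\alpha$ has a unique root $z=z(t)$ for each $t$. By the implicit function theorem, $z\in C^1(\R)$ and
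\begin{equation}\label{eq:speed}
\dot z=\frac{(v\sigma)^\e}{\sigma^\e}(z,t).
\end{equation}
Put $w(t)=v^\e(z(t),t)$ and $h(t)=G^\e(z(t),t)$, so that
\begin{equation}\label{eq:level}
z-tw+\Big(1+\frac{t^2}4\Big)h=\alpha .
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The triple $(z,w,h)$ almost solves \eqref{eq:ode}.} Let $I=[z(t)-\e,z(t)+\e]$ and $\omega=\int_I|v_x(x,t)|\di x$. The oscillation of $v(\cdot,t)$ on $I$ is at most $\omega$, and the Cauchy-Schwarz inequality gives
\[
\omega^2\le2\e\,\nu(t)(I).
\]
By \eqref{eq:speed}, $\dot z$ is an average of the values of $v(\cdot,t)$ on $I$. Thus $|\dot z-v(x,t)|\le\omega$ for all $x\in I$. Set $e_1=\dot z-w$ and $e_2=\dot w-h/2$. Then $|e_1|\le\omega\le\sqrt{2\e\,\nu(t)(\R)}$, and \eqref{eq:moll} yields
\[
|e_2|=\Big|\int_I\rho_\e(z-x)\big(\dot z-v(x,t)\big)v_x(x,t)\di x\Big|\le\frac{\omega^2}\e\le2\nu(t)(I).
\]
For a.e.\ $t$ the finite measure $\nu(t)$ is absolutely continuous, and then $\nu(t)(I)\to0$ as $\e\to0$, wherever $I$ is located. By dominated convergence, $e_1\to0$ and $e_2\to0$ in $L^1_{loc}(\R)$. Differentiating \eqref{eq:level} now completes the system:
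\begin{equation}\label{eq:approx}
\dot z=w+e_1,\qquad\dot w=\frac12h+e_2,\qquad\dot h=\frac{te_2-e_1}{1+t^2/4}.
\end{equation}

\smallskip
\textbf{Step 3.} \emph{The limit $\e\to0$.} Write $\bar x=\bar x(\alpha)$ and $H=H(\alpha)$. By \eqref{eq:barx},
\[
G^\e(\bar x-\e,0)\le H\le G^\e(\bar x+\e,0).
\]
Since $\alpha=\bar x+H$, this gives $\Lambda_\e(\bar x-\e,0)<\alpha<\Lambda_\e(\bar x+\e,0)$, and so $|z(0)-\bar x|<\e$. It follows that
\[
z(0)\to\bar x,\qquad w(0)\to\bar u(\bar x),\qquad h(0)=\alpha-z(0)\to H.
\]
Integrate the equations \eqref{eq:approx} from the last to the first. We find, locally uniformly in $t$, that $h\to H$, then $w\to U(\alpha,\cdot)$, then $z\to y(\alpha,\cdot)$. As $v$ is continuous,
\[
v(y(\alpha,t),t)=\lim_{\e\to0}v^\e(z(t),t)=\lim_{\e\to0}w(t)=U(\alpha,t).
\]

Because $\alpha$ is arbitrary and $y(\cdot,t)$ is onto, $v=u$. For a.e.\ $t$ we then have $\di\nu(t)=u_x^2\di x=\di\mu(t)$, and weak continuity extends the equality $\nu(t)=\mu(t)$ to all $t$.
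\end{proof}

\appendix

\section{A lemma from real analysis and two examples}\label{app}

\begin{lemma}\label{lem:push}
Let $Y:\R\to\R$ be nondecreasing, Lipschitz and onto. Let $B$ be the Borel set on which $Y'$ exists and is positive.
\begin{enumerate}
\item[(i)] $Y\#(Y'\di\alpha)=\Leb$. Consequently, $\int_\alpha^\beta g(Y)Y'=\int_{Y(\alpha)}^{Y(\beta)}g$ for every locally integrable Borel function $g$ and all $\alpha<\beta$.
\item[(ii)] If $\alpha\in B$, then $\alpha$ is the only preimage of $Y(\alpha)$. For every Borel function $k$ there is a Borel function $g$ such that $g(Y)Y'=k$ on $B$.
\item[(iii)] Let $0\le k\in L^1(\R)$ and $m=Y\#(k\di\alpha)$. Then $m_s=Y\#(k1_{\R\setminus B}\di\alpha)$. A Borel function $g\ge0$ is a density of $m_{ac}$ if and only if $g(Y)Y'=k1_B$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The preimage of $[x_1,x_2]$ is a compact interval, on which $Y'$ has integral $x_2-x_1$. This proves the first claim. For the second, apply the first to $g1_{[Y(\alpha),Y(\beta)]}$ and note that $Y'=0$ a.e.\ on each level set of $Y$.

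(ii) The level sets of $Y$ are compact intervals. At each point of a nondegenerate one, a one-sided derivative of $Y$ vanishes, so that point is not in $B$. The function $Z(x)=\min Y^{-1}(\{x\})$ is increasing, hence Borel, and $Z\circ Y$ is the identity on $B$. Take $g=(k/Y')\circ Z$ on $Z^{-1}(B)$, and $g=0$ elsewhere.

(iii) Let $N=Z^{-1}(\R\setminus B)$. The points $\alpha$ and $Z(Y(\alpha))$ lie in the same level set, so they coincide as soon as one of them is in $B$. Hence $Y^{-1}(N)=\R\setminus B$, and (i) gives $\Leb(N)=\int_{\R\setminus B}Y'=0$. The measure $Y\#(k1_{\R\setminus B}\di\alpha)$ is concentrated on $N$, so it is singular. By (ii) there is $g_0\ge0$ with $g_0(Y)Y'=k1_B$ a.e., and by (i) we have $Y\#(k1_B\di\alpha)=g_0\di x$. This is the Lebesgue decomposition of $m$. Finally, (i) shows that $g=g_0$ a.e.\ if and only if $g(Y)Y'=g_0(Y)Y'$ a.e.
\end{proof}

The following examples justify Remark \ref{rmk:wording}. They play no part in the proof of Theorem \ref{thm:main}.

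\begin{example}\label{ex}
(a) \emph{The closure is needed.} Let $A\subset[0,1]$ be a Borel set such that both $A$ and its complement meet every subinterval of $[0,1]$ in positive measure. Take $\bar u(x)=-\Leb(A\cap(-\infty,x))$ and $\bar\mu=\Leb|_A$. Then $A_2=A$ up to a null set, and $X(\cdot,2)$ is a Lipschitz homeomorphism with derivative $1-1_A$. Thus $X(A_2,2)$ is a Lebesgue null set. By \eqref{eq:mus}, however, the support of $\mu_s(2)$ is the nondegenerate interval $X([0,1],2)$.

(b) \emph{An interval in $A_t$ need not produce an atom.} Let $(r_n)_{n\ge1}$ enumerate the rationals in $(0,1)$. Take $\bar u(x)=-\Leb((0,1)\cap(-\infty,x))$ and $\bar\mu=\Leb|_{(0,1)}+\sum_n2^{-n}\delta_{r_n}$. Then $A_2=(0,1)$, but $P_2$ is empty. By \eqref{eq:ppsc}, $\mu_{pp}(2)=0$ and $\mu_{sc}(2)(\R)=1$.
\end{example}

\end{document}
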